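\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Stable Relative Equilibria in the Spherical, Finite Density $N$-Body Problem for Large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energetically stable relative equilibria of $N$ identical, frictionless, self-gravitating hard spheres are studied as $N\to\infty$. Their largest spin rate satisfies $\Omega^2\to\frac{4\pi}{3}\mathcal G\rho_*$, where $\rho_*$ is $\pi/\sqrt{18}$ times the grain density. No shape is assumed, so this derives a sharp spin barrier for rubble piles from the $N$-body problem. The rotating ellipsoids that occur as limits of stable piles are determined completely. Every axis ratio occurs, which answers a question of Scheeres and disproves a proposed limit of 5:1. At every value of the scaled angular momentum the number of stable equilibria is at least exponential in $N$. The global energy minimum, in contrast, is always an almost round pile. It loses exactly one sphere to a distant orbit when the angular momentum passes an explicit threshold of order $N^{7/6}$.
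\end{abstract}

\section{Introduction}

Gravitating bodies of finite density can rest on one another, and their energy has a minimum at every value of the angular momentum \cite{S12}. The local minima are the states into which a dissipative system can settle. For spheres they have been catalogued when $N$ is small: for up to four equal bodies in \cite{S12,S16b}, and for three bodies of arbitrary sizes in \cite{S16}. For general $N$, Moeckel \cite{M} proved that a minimum cannot have three or more separated components. Scheeres \cite{S18} showed that a straight chain of equal spheres can be stable only if $N\le5$. He inferred a limit of 5:1 on the elongation of a pile of equal spheres, and asked whether such a limit survives when spheres are also stacked across the long axis.

These studies are motivated by rubble pile asteroids, for which $N$ is very large. Almost no asteroid larger than a few hundred meters has a rotation period below about 2.2 hours \cite{PH}, and asteroid shapes are often far from those of fluids. Both facts are usually explained by continuum models with a prescribed shape, notably Holsapple's analysis of ellipsoids with internal friction \cite{Ho}, or by simulations, in which regular packings of spheres imitate a frictional solid \cite{RES}. The classical bound that assumes no shape is Poincar\'e's inequality $\Omega^2\le2\pi\mathcal G\rho$ for a fluid \cite{P}. The closest rigorous result for many spheres is due to Kubin and Ponsiglione \cite{KP}: hard spheres minimizing an attractive Riesz energy approach a ball of optimal packing density. It concerns global minima without rotation. Local minima depend on the individual contacts and are not seen in such a limit.

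This paper determines, for large $N$, how fast a stable pile can spin, which ellipsoids it can form, and which pile has the least energy. It also shows that stable piles are exponentially numerous. The upper bound on the spin comes from a sharp inequality for one component of the virial tensor. The stable piles are cut from a suitably oriented crystal, and their stability is proved for every sphere, including those on the surface.

Several ingredients are borrowed. The virial method and the stress field of an ellipsoid are classical \cite{Ch,Ho}. Reducing an anisotropic energy to one-dimensional projections follows Carrillo and Shu \cite{CS}. Certifying a packing by positive contact forces and infinitesimal rigidity is standard in rigidity theory \cite{Co}. The results are stated first, followed by the formulation of the problem, the supporting results and the proofs.

\section{Main Results}

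Precise definitions are given in Section \ref{sec:problem}. Contacts transmit only repulsive normal forces, rotation is about an axis of maximum inertia, and \emph{stable} means a strict local minimum of the energy at fixed angular momentum. For grains of density $\rho$ put
\[
\rho_*=\frac{\pi}{\sqrt{18}}\,\rho,\qquad \Omega_*^2=\frac{4\pi}{3}\mathcal G\rho_* .
\]
For an ellipsoid with semi-axes $a_1\ge a_2\ge a_3$ put
\[
A_i=a_1a_2a_3\int_0^\infty\frac{ds}{(a_i^2+s)\sqrt{(a_1^2+s)(a_2^2+s)(a_3^2+s)}} .
\]
Then $A_1\le A_2\le A_3$ and $A_1+A_2+A_3=2$. The angular momentum $H$ is measured in units in which $\mathcal G$ and the mass and diameter of a sphere equal 1.

\begin{theorem}\label{T1}
Consider $N$ identical spheres.
\begin{enumerate}
\item[(a)] {\bf Spin barrier.} For large $N$ every relative equilibrium satisfies $\Omega^2\le\Omega_*^2(1+CN^{-1/6})$, with an absolute constant $C$. The supremum of $\Omega$ over the stable relative equilibria tends to $\Omega_*$ as $N\to\infty$.
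\item[(b)] {\bf Shapes.} Prescribe the axis ratios of an ellipsoid spinning about its shortest axis, and the value of $\Omega^2/(2\pi\mathcal G\rho_B)$, where $\rho_B$ is its bulk density. Such an ellipsoid is a limit figure of stable relative equilibria if and only if
\[
\frac{\Omega^2}{2\pi\mathcal G\rho_B}\le A_1 .
\]
It is then attained with $\rho_B=\rho_*$, along all integers $N\to\infty$.
\item[(c)] {\bf Number.} For each $h\ge0$ there is $c>0$ with the following property. If $H_N/N^{5/3}\to h$, then for large $N$ there are at least $e^{cN}$ stable relative equilibria of angular momentum $H_N$, counted up to congruence and relabeling.
\end{enumerate}
\end{theorem}

For grains of density $3\ \mathrm{g/cm^3}$ the period $2\pi/\Omega_*$ is 2.2 hours. The proof of (a) also covers spheres of unequal sizes: if no sphere has more than a fraction $\varepsilon\le1/64$ of the mass, then
\begin{equation}\label{poly}
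\Omega^2\le\tfrac{4\pi}{3}\mathcal G\rho\,(1+C\varepsilon^{1/3}).
\end{equation}
The condition in (b) says only that gravity is at least the centrifugal force at the tip of the long axis. In particular, stable piles of arbitrarily large elongation exist, with or without rotation.

Parts (b) and (c) follow from a result on general shapes. Let $g$ be the sum of the gravitational and centrifugal accelerations of a homogeneous body $B$ spinning about the $x_3$-axis. Let $D$ denote the six contact directions of the face-centered cubic lattice, as unit vectors.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] If $(B,\Omega)$ is a limit figure of relative equilibria, then $\dv\sigma=1_Bg$ for some compactly supported, positive semidefinite matrix-valued measure $\sigma$.
\item[(b)] Let $B$ be connected, with $C^2$ boundary and bulk density $\rho_*$, and let the $x_3$-axis be its only axis of maximum inertia. Suppose that, for some orientation of the lattice, there are functions $t_d\in C^1(\overline B)$, $d\in D$, and a constant $c>0$ such that
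\begin{equation}\label{safe}
\dv\sum_{d\in D}t_d\,d\otimes d=g,\qquad t_d|_{\partial B}=0,\qquad t_d\ge c\dist(\cdot,\partial B).
\end{equation}
Then $(B,\Omega)$ is a limit figure of stable relative equilibria, along all integers $N\to\infty$. The conclusion of Theorem \ref{T1}(c) holds for $h=\rho_*\Omega\int_B(x_1^2+x_2^2)\,dx$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
Every connected $C^2$ figure of equilibrium of a homogeneous fluid with $\Omega^2<2\pi\mathcal G\rho_B$, rotating about its only axis of maximum inertia, is a limit figure of stable piles after scaling. This holds whether or not the fluid is stable.
\end{corollary}

The last theorem gives the large $N$ answer to the question that opens \cite{S12}: which configuration has the least energy? Put
\[
R_N=\Big(\frac{3N}{4\pi\rho_*}\Big)^{1/3},\qquad H_N^*=N\sqrt{4R_N/5}.
\]

\begin{theorem}\label{T3}
Let $0<\varepsilon<1$ and $N\ge N_0(\varepsilon)$. For every $H\ge0$ a global energy minimum of $N$ identical spheres exists, and each one has one of two forms:
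\begin{enumerate}
\item[(i)] a connected pile of $N$ spheres, contained in a ball of radius $(1+\varepsilon)R_N$;
\item[(ii)] a connected pile of $N-1$ spheres contained in such a ball, and one satellite at distance at least $\varepsilon^{-1}N^{1/2}R_N$.
\end{enumerate}
Form (i) occurs if $H\le(1-\varepsilon)H^*_N$, and form (ii) if $H\ge(1+\varepsilon)H_N^*$. In both cases $\Omega^2\le(5+\varepsilon)\Omega_*^2/N$.
\end{theorem}

\section{Problem Statement}\label{sec:problem}

\subsection{The Spherical Full $N$-Body Problem}

Set $\mathcal G=1$. The spheres have common density $\rho$, masses $m_i$, radii $r_i$ and centers $q_i\in\mathbb R^3$, with center of mass $\bar q$. A configuration is \emph{admissible} if $r_{ij}=|q_i-q_j|\ge r_i+r_j$ for $i\ne j$. For a unit vector $\nu$, let $\Pi_\nu$ be the projection onto $\nu^\perp$, and define
\[
\U=-\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad I_\nu=\sum_im_i\Big(|\Pi_\nu(q_i-\bar q)|^2+\tfrac25r_i^2\Big),\qquad I=\max_\nu I_\nu .
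\]
The amended potential
\[
\E=\frac{H^2}{2I}+\U
\]
is the least energy that a configuration can have with angular momentum of magnitude $H$ \cite{S12,S16}. As in \cite{S16}, only axes with $I_\nu=I$ are considered, since rotation about other axes is energetically unstable. With $\Omega=H/I$, the load on sphere $i$ is
\begin{equation}\label{load}
F_i=\sum_{j\ne i}m_im_j\frac{q_j-q_i}{r_{ij}^3}+\Omega^2m_i\Pi_\nu(q_i-\bar q).
\end{equation}

\begin{definition}{\bf Relative Equilibrium.}
An admissible configuration is a relative equilibrium if $F_i=\sum_jT_{ij}(q_j-q_i)/r_{ij}$ for all $i$, with contact forces $T_{ij}=T_{ji}\ge0$ that vanish unless spheres $i$ and $j$ touch.
\end{definition}

\begin{definition}{\bf Energetic Stability.}
A configuration is stable if it is a strict local minimum of $\E$ among admissible configurations, modulo rigid motions.
\end{definition}

Every local minimum is a relative equilibrium. Indeed, it locally minimizes the smooth function $H^2/(2I_\nu)+\U\ge\E$, whose gradient is $-F$. Lagrange multipliers $T_{ij}\ge0$ exist because a dilation opens all contacts at a positive rate.

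At a relative equilibrium every displacement $(u_i)$ satisfies
\begin{equation}\label{work}
-\sum_iF_i\cdot u_i=\sum_{i<j}T_{ij}\,(u_j-u_i)\cdot\frac{q_j-q_i}{r_{ij}} .
\end{equation}

\subsection{Normalization and Limit Figures}

Identical spheres are given unit mass and diameter, so that $\rho=6/\pi$ and $\rho_*=\sqrt2$. Let $B$ be a bounded open set with centroid $0$. Put $\rho_B=1/|B|$ and
\[
\phi(x)=\rho_B\int_B\frac{dy}{|x-y|},\qquad g(x)=\nabla\phi(x)+\Omega^2(x_1,x_2,0).
\]

\begin{definition}{\bf Limit Figure.}
A sequence of relative equilibria with $N\to\infty$, with $\bar q=0$ and with $\nu$ along the $x_3$-axis has limit figure $(B,\Omega)$ if the points $N^{-1/3}q_i$ stay in a bounded set, their empirical probability measures converge weakly to $\rho_B1_B\,dx$, and the spin rates converge to $\Omega$.
\end{definition}

\subsection{The Close-Packed Lattice}

Let $d_1,d_2,d_3$ be unit vectors at mutual angles of $60^\circ$, and put
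\[
\Lambda=\mathbb Zd_1+\mathbb Zd_2+\mathbb Zd_3,\qquad D=\{d_1,\ d_2,\ d_3,\ d_1-d_2,\ d_2-d_3,\ d_3-d_1\}.
\]
The lattice $\Lambda$ has $\rho_*$ sites per unit volume. Spheres at two sites touch exactly when the sites form a \emph{bond} $b=\{x,x+d\}$ with $d\in D$. The \emph{strain} of this bond under a displacement $u$ is
\[
e_b=e_b(u)=(u(x+d)-u(x))\cdot d .
\]
A \emph{cell} is a lattice translate of the parallelepiped spanned by $d_1,d_2,d_3$. A displacement is \emph{rigid} if it has the form $x\mapsto a+a'\times x$. Four elementary properties of $\Lambda$ are proved in Lemma \ref{lattice} of the Appendix.

\section{Background and Supporting Results}

Three published results are used. For a density $f$ write $W(f)=\frac12\iint f(x)f(y)|x-y|^{-1}dx\,dy$.

\begin{itemize}
\item {\it Kepler's conjecture} (Hales \cite{Ha}). A periodic set in $\mathbb R^3$ with mutual distances at least 1 has at most $\sqrt2$ points per unit volume.
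\item {\it Riesz's inequality with remainder} (Frank and Lieb \cite[Theorem 4]{FL}). If $0\le f\le\bar\rho$ has mass $M=\frac{4\pi}3\bar\rho R^3$, then, with an absolute $c>0$,
\begin{equation}\label{riesz}
W(f)\le\frac{3M^2}{5R}-\frac cR\,\inf_y\big\|f-\bar\rho\,1_{\{|x-y|<R\}}\big\|_{L^1}^2 .
\end{equation}
\item {\it The Korn--Poincar\'e inequality in $L^1$} \cite[Chapter II]{Te}. On a bounded connected $C^2$ domain, every Lipschitz vector field $u$ satisfies $\|u-a\|_{L^1}\le C\|\nabla u+\nabla u^T\|_{L^1}$ for some rigid $a$.
\end{itemize}

Comparison of sums with integrals gives the following \emph{packing bounds}. Let $k$ points $y$ be at distance at least 1 from each other and from $x$. Then $\sum|x-y|^{-2}\le Ck^{1/3}$. The points within distance $s$ of $x$ contribute at most $Cs$ to this sum, and at most $Cs^2$ to $\sum|x-y|^{-1}$.

The first lemma is the source of the spin barrier.

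\begin{lemma}\label{virial}
Let $0\le f\le\bar\rho$ have compact support, centroid $0$ and mass $M=\frac{4\pi}3\bar\rho R^3$. Suppose that its second moment is largest in the $x_1$ direction, and write $\int fx_1^2=Ma^2/5$. Then $a\ge R$ and
\[
W_{11}(f):=\frac12\iint f(x)f(y)\frac{(x_1-y_1)^2}{|x-y|^3}\,dx\,dy\le\frac{4\pi}3\bar\rho\int fx_1^2 .
\]
\end{lemma}

\begin{proof}
The ball minimizes $\int f|x|^2$ under the constraints, so $a\ge R$. Let $\langle\cdot\rangle$ denote the average over unit vectors $\omega$. For $y\ne0$,
\[
\langle\delta(\omega\cdot y)\rangle=\frac1{2|y|},\qquad \langle\omega_1^2\,\delta(\omega\cdot y)\rangle=\frac1{4|y|}\Big(1-\frac{y_1^2}{|y|^2}\Big).
\]
The second formula holds because $\omega_1^2$ has mean $\frac12(1-y_1^2/|y|^2)$ on the great circle $\omega\perp y$. Let $f_\omega(t)$ be the integral of $f$ over the plane $\omega\cdot x=t$. Then
\begin{equation}\label{radon}
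W(f)-W_{11}(f)=2\Big\langle\omega_1^2\int f_\omega(t)^2\,dt\Big\rangle .
\end{equation}
To justify this, replace $\delta$ by $(2\eta)^{-1}1_{[-\eta,\eta]}$ and let $\eta\to0$. The averages are dominated by $1/(2|y|)$.

Each $f_\omega$ has mass $M$ and second moment at most $Ma^2/5$. Compare it, as in \cite{HL}, with the parabola $p(t)=\frac{3M}{4a}(1-t^2/a^2)_+$. One has
\[
\int f_\omega p\ge\frac{3M}{4a}\int f_\omega\Big(1-\frac{t^2}{a^2}\Big)\ge\frac{3M^2}{5a}=\int p^2 .
\]
Hence $\int f_\omega^2\ge2\int f_\omega p-\int p^2\ge3M^2/(5a)$. Since $\langle\omega_1^2\rangle=1/3$, Eqns.\ \eqref{riesz} and \eqref{radon} give
\[
W_{11}(f)\le\frac{3M^2}{5R}-\frac{2M^2}{5a}=\frac M{R^3}\,(3\xi^2-2\xi^3)\,\frac{Ma^2}5,\qquad \xi=\frac Ra .
\]
Finally, $1-3\xi^2+2\xi^3=(1-\xi)^2(1+2\xi)\ge0$.
\end{proof}

The second lemma passes from spheres to densities.

\begin{lemma}\label{smooth}
Take an admissible configuration of total mass $M=\frac{4\pi}3\rho R_0^3$. Spread each mass $m_i$ with a density supported within distance $\ell$ of $q_i$, and let $f$ be the sum of these densities. For $k(y)=1/|y|$ and for $k(y)=y_1^2/|y|^3$,
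\[
\sum_{i<j}m_im_jk(q_i-q_j)\le\frac12\iint f(x)f(y)k(x-y)\,dx\,dy+C\ell\rho MR_0 .
\]
\end{lemma}

\begin{proof}
Both kernels satisfy $0\le k\le1/|y|$ and $|\nabla k|\le C/|y|^2$. If $r_{ij}\ge4\ell$, spreading changes the interaction of $i$ and $j$ by at most $C\ell m_im_j/r_{ij}^2$. If $r_{ij}<4\ell$, the whole original interaction is at most $4\ell m_im_j/r_{ij}^2$. The self-interactions in $f$ are nonnegative.

Let $f_0\le\rho$ be the actual mass density of the spheres. Points of spheres $i$ and $j$ are at most $2r_{ij}$ apart, so
\[
\sum_{i<j}\frac{m_im_j}{r_{ij}^2}\le2\iint\frac{f_0(x)f_0(y)}{|x-y|^2}\,dx\,dy\le8\pi\rho MR_0 .\qedhere
\]
\end{proof}

For identical spheres the \emph{cubic spreading} is used: each mass is spread uniformly over a cube of side $\ell=N^{1/6}$ centered at $q_i$, all cubes being parallel. The centers lying in any cube of side $\ell$ can be repeated with period $\ell+1$, so by Hales' theorem there are at most $\sqrt2(\ell+1)^3$ of them. Therefore
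\begin{equation}\label{kepler}
f\le\rho_*(1+N^{-1/6})^3 .
\end{equation}

\section{Existence, Stability and Number of Relative Equilibria}

The necessary conditions are proved first. Stable piles are then constructed and counted, and the global minima are treated last.

\subsection{Necessary Conditions}\label{sec:nec}

\paragraph{Spin rate:}
Take a relative equilibrium with $\bar q=0$. The axis $\nu$ is a direction of smallest second moment, so the $x_1$-axis can be chosen perpendicular to $\nu$ and in a direction of largest second moment. Put $J=\sum m_iq_{i,1}^2$. For $u_i=(q_{i,1},0,0)$ the right side of \eqref{work} is nonnegative. Thus
\[
\Omega^2J\le\sum_{i<j}m_im_j\frac{(q_{i,1}-q_{j,1})^2}{r_{ij}^3}.
\]
For identical spheres use the cubic spreading, with $\bar\rho$ the bound in \eqref{kepler}. For unequal spheres use $f=f_0$, $\bar\rho=\rho$ and $\ell=\max r_i$. In either case spreading adds the same amount, at most $M\ell^2$, to the second moment in every direction. So Lemma \ref{virial} applies to $f$.

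If $\ell\le R/4$, it gives $J\ge MR^2/5-M\ell^2\ge MR^2/8$. Together with Lemma \ref{smooth} this yields
\[
\Omega^2\le\frac{4\pi}3\bar\rho\Big(1+\frac{8\ell^2}{R^2}\Big)+C\rho\,\frac{\ell R_0}{R^2}.
\]
For identical spheres $R$ and $R_0$ are both of order $N^{1/3}$, which proves the inequality in Theorem \ref{T1}(a). For unequal spheres $R=R_0$ and $\ell/R\le\varepsilon^{1/3}$, which proves \eqref{poly}.

\paragraph{Limit figures:}
Take a sequence with limit figure $(B,\Omega)$, and put $\xi_i=N^{-1/3}q_i$. For each contact, spread the matrix
\[
\rho_B^{-1}N^{-5/3}\,T_{ij}\,(q_j-q_i)\otimes(q_j-q_i)
\]
uniformly over the segment $[\xi_i,\xi_j]$. The sum is a positive semidefinite measure $\sigma_N$. For a smooth vector field $w$, Eqn.\ \eqref{work} with $u_i=w(\xi_i)$ reads
\[
\rho_B\int\nabla w:d\sigma_N=\frac1{N^2}\sum_{i<j}\frac{(w(\xi_j)-w(\xi_i))\cdot(\xi_j-\xi_i)}{|\xi_j-\xi_i|^3}-\frac{\Omega_N^2}N\sum_i\Pi_\nu\xi_i\cdot w(\xi_i),
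\]
where $\Omega_N$ is the spin rate. By the packing bounds, pairs with $|\xi_i-\xi_j|<\eta$ contribute $O(\eta^2)$. Hence the right side converges to $-\rho_B\int_Bg\cdot w$. The choice $w(x)=x$ bounds the masses of the $\sigma_N$. Any weak limit $\sigma$ satisfies
\begin{equation}\label{weak}
\int\nabla w:d\sigma=-\int_Bg\cdot w .
\end{equation}
This proves Theorem \ref{T2}(a).

\subsection{Close-Packed Piles}

Assume the hypotheses of Theorem \ref{T2}(b), and let $h$ be as defined there. Fix a ball $B_0$ with $\overline{B_0}\subset B$. For a scale $L$ and an integer $K$ define
\[
X=\Lambda\cap LB,\qquad V\subset K\Lambda\cap LB_0,\qquad Y=X\setminus V .
\]
The set $V$ of vacancies is arbitrary, and spheres are placed at the sites of $Y$. The vacancies serve to adjust $N$ and to produce many different piles.

\begin{proposition}\label{P}
If $K\ge K_0$ and $L\ge L_0(K)$, then every such pile $Y$ is stable at every angular momentum $H$ with $|H/L^5-h|\le1/K$.
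\end{proposition}

\begin{proof}
The constants $c$, $C$ and those implied by $O(\cdot)$ do not depend on $K$, $L$, $V$ or $H$. Dependence on $K$ is written $C_K$. First $K$ is taken large, and then $L$.

Bonds are those of $X$, including the bonds that end at a vacancy. Let $w_b$ be the larger of the distances from the two ends of $b$ to $\partial(LB)$. For a displacement $u$ of $X$ put
\[
S(u)=\sum_bw_b\,|e_b(u)| .
\]
The aim is to bound the first variation of $\E$ below by $cLS(u)$ whenever $u$ compresses no contact.

\paragraph{Loads:}
There are $O(L^3/K^3)$ vacancies. By convergence of Riemann sums, the centroid of $Y$ divided by $L$ and its inertia tensor divided by $L^5$ are within $O(1/K)$ of those of $B$. So the largest moment of inertia of $Y$ is simple, and $\E$ is smooth near $Y$. The axis and spin rate are within $O(1/K)$ of those of $B$.

The attraction of $X$ on its site $x$ is $L(\nabla\phi(x/L)+o(1))$, uniformly in $x$, because the packing bounds control the nearby sites. Removing $V$ changes this by $O(|V|^{1/3})=O(L/K)$. Hence the loads \eqref{load} satisfy
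\begin{equation}\label{F}
F_x=L\,g(x/L)+O(L/K),\qquad x\in Y .
\end{equation}

\paragraph{Forces along lattice lines:}
This step constructs numbers $T_b$, equal to zero on pairs not contained in $X$, such that for every bond $b=\{x,x+d\}$ and every $x\in X$, respectively,
\begin{gather}
T_b\ge cLw_b,\qquad T_b=L^2\big(t_d(x/L)+O(1/K)\big),\label{T}\\
\sum_{d\in D}\big(T_{\{x,x+d\}}-T_{\{x-d,x\}}\big)\,d=L\,g(x/L)+O(L/K).\label{bal}
\end{gather}

Fix $d$ and extend $t_d$ to a compactly supported $C^1$ function on $\mathbb R^3$. Put
\[
\theta(x)=L^2t_d(x/L),\qquad \gamma=d\cdot\nabla\theta,\qquad \eta=L/K .
\]
Then $\gamma=O(L)$. For large $L$, the function $\gamma$ varies by at most $\eta/4$ on any unit segment.

Let $x_1,\dots,x_n$ be a maximal run of sites of $X$ with $x_{k+1}=x_k+d$. Write $\theta_k$ and $\gamma_k$ for the values at $x_k$. For $0\le k\le n$ define
\[
P_k=\sum_{j\le k}(\eta+\gamma_j),\qquad Q_k=\sum_{j>k}(\eta-\gamma_j),\qquad T_k=\min(P_k,Q_k).
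\]
Moving from $x_1$ in the direction $-d$, one first meets $\partial(LB)$ at a point $y$ within distance 1. There $\theta(y)=0$ and $\gamma(y)\ge0$. So $\theta_1\le\gamma(y)+\eta/4\le P_1$.

Since $|\theta_{k+1}-\theta_k-\gamma_{k+1}|\le\eta/4$, induction gives
\[
0<\theta_k\le P_k\le\theta_k+CL+2\eta k,\qquad 1\le k\le n .
\]
For $1\le k<n$, the inequality $P_{k-1}\ge0$ also gives $P_k\ge\eta+\gamma_k\ge\theta_{k+1}-\theta_k$. Adding this to $P_k\ge\theta_k$ shows that
\[
P_k\ge\tfrac12\max(\theta_k,\theta_{k+1}).
\]
The same argument from the other end of the run gives the corresponding bounds for $Q_k$, and $Q_0>0$. As $P_0=Q_n=0$, it follows that $T_0=T_n=0$.

Assign $T_k$ to the bond $\{x_k,x_{k+1}\}$. Then \eqref{T} follows from $n\le CL$ and $\theta\ge cL\dist(\cdot,\partial(LB))$. The increments of $P_k$ and $Q_k$ are $\gamma_k\pm\eta$, so $|T_k-T_{k-1}-\gamma_k|\le\eta$. Summing over $d$ and using \eqref{safe} gives \eqref{bal}.

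\paragraph{A weighted rigidity inequality:}
For every displacement $u$ of $X$ there is a rigid $a$ such that
\begin{equation}\label{korn}
\sum_{x\in X}|u(x)-a(x)|\le C\,S(u).
\end{equation}

To prove this let $\delta=\dist(\cdot,\partial B)$. Near $\partial B$ its gradient is a uniformly continuous unit vector field. By Lemma \ref{lattice}(iii) there are therefore $c_0,s_0>0$ with the following property. Each $y\in B$ with $\delta(y)<c_0s_0$ has three independent directions $d\in\pm D$ such that
\[
y+sd\in B,\qquad \delta(y+sd)\ge c_0s\qquad(0\le s\le2s_0).
\]
Take $s_0$ so small that $B'=\{y\in B:\delta(y)>c_0s_0/2\}$ is a connected $C^2$ domain. Call $x\in X$ \emph{inner} if $\delta(x/L)\ge c_0s_0$.

For large $L$, all cells meeting $LB'$ have their vertices in $X$, and their bonds have $w_b\ge cL$. Interpolate $u$ trilinearly on these cells. The interpolant $\tilde u$ reproduces affine fields. By Lemma \ref{lattice}(i), the integral of $|\nabla\tilde u+\nabla\tilde u^T|$ over a cell is at most $C\sum|e_b|$, summed over the bonds of that cell. The Korn--Poincar\'e inequality on $B'$, rescaled by $L$, gives a rigid $a$ with
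\[
\int_{LB'}|\tilde u-a|\le CL\cdot L^{-1}S(u).
\]
Each inner site is a vertex of a cell inside $LB'$, and all norms on trilinear fields on a cell are equivalent. So \eqref{korn} holds for the sum over inner sites.

Now replace $u$ by $u-a$, and let $m=\lceil s_0L\rceil$. From each remaining site $x$ follow its three directions for $m$ steps. These rays stay in $X$ and end at inner sites. Summing the strains along each ray gives
\[
|u(x)|\le C\sum_{\text{three }d}\Big(|u(x+md)|+\sum_{b\text{ on the ray}}|e_b|\Big).
\]
An inner site ends at most twelve rays. The $j$-th bond of a ray has $w_b\ge c_0j$, so a given bond lies on at most $2w_b/c_0$ rays. Summation over $x$ proves \eqref{korn}.

\paragraph{Vacancies:}
Call a bond \emph{real} if both its ends lie in $Y$. From now on $u$ is a displacement of $Y$ with $e_b\ge0$ on all real bonds. This step extends $u$ to $X$ so that
\begin{equation}\label{coer}
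\sum_bT_be_b\ge cL\,S(u).
\end{equation}

For $v\in V$ let $\mathcal N_v$ be the set of bonds with both ends within $K/3$ of $v$. These sets are disjoint, and on them $w_b$ is of order $L$. Let $E_v$ be the sum of $e_b$ over the real bonds of $\mathcal N_v$.

Let $Z(y)$ be the block of $4\times4\times4$ cells centered at a site $y$. The 56 cells of $Z(v)$ that do not contain $v$ are connected through faces, and they contain all sites of $Z(v)$ except $v$. By Lemma \ref{lattice}(i), $u$ is within $CE_v$ of a rigid displacement on these sites. Define $u(v)$ to be the value of that displacement at $v$. Then
\begin{equation}\label{v1}
\sum_{b\in\mathcal N_v}|e_b|\le CE_v .
\end{equation}
By Lemma \ref{lattice}(ii), the strains of the twelve bonds at $v$ add up to half the sum of the strains of 24 real bonds. Hence
\begin{equation}\label{v2}
\sum_{b\in\mathcal N_v}e_b\ge E_v .
\end{equation}
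A third estimate is needed for each direction $d$ separately:
\begin{equation}\label{v3}
\sum_{b\in\mathcal N_v,\ b\parallel d}e_b\ge-\frac CK\,E_v .
\end{equation}

To prove it choose $d'\in D\setminus\{d\}$. For an integer $j\in[K/10,K/5]$ let
\[
\alpha_j=d\cdot\big(u(v+jd)-u(v-jd)\big).
\]
This is the sum of the strains along the segment from $v-jd$ to $v+jd$. Let $\alpha_j^\pm$ be the sums along its translates by $\pm d'$. The translates consist of real bonds, so $\alpha_j^\pm\ge0$. With $\Delta(y)=u(y+d')-2u(y)+u(y-d')$,
\[
\alpha_j^++\alpha_j^--2\alpha_j=d\cdot\big(\Delta(v+jd)-\Delta(v-jd)\big).
\]
A second difference vanishes on rigid displacements. So Lemma \ref{lattice}(i) bounds $|\Delta(y)|$ by $C\sum|e_b|$, summed over the bonds of $Z(y)$. The blocks $Z(v\pm jd)$ contain only real bonds of $\mathcal N_v$, and they have bounded overlap. Averaging over $j$ shows that $\alpha_j\ge-CE_v/K$ for some $j$. The bonds of $\mathcal N_v$ parallel to $d$ and not on this segment are real, so \eqref{v3} follows.

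Put $\tau_d=t_d(v/L)$ and $\tau=\min_d\tau_d$. These numbers lie between two positive constants. By \eqref{T}, $T_b=L^2(\tau_d+O(1/K))$ for the bonds of $\mathcal N_v$ parallel to $d$. Write $\tau_d=\tau+(\tau_d-\tau)$. Apply \eqref{v2} to the first term, \eqref{v3} to the second and \eqref{v1} to the error. For large $K$ this gives
\[
\sum_{b\in\mathcal N_v}T_be_b\ge L^2\Big(\tau-\frac CK\Big)E_v\ge cL\sum_{b\in\mathcal N_v}w_b|e_b| .
\]
Every bond outside the sets $\mathcal N_v$ is real and has $T_be_b\ge cLw_b|e_b|$. This proves \eqref{coer}.

\paragraph{Stability:}
Put $F_v=0$ for $v\in V$, and define the residual
\[
\zeta_x=F_x-\sum_{d\in D}\big(T_{\{x,x+d\}}-T_{\{x-d,x\}}\big)\,d .
\]
By \eqref{F} and \eqref{bal}, it is $O(L/K)$ on $Y$ and $O(L)$ on $V$. Summation by parts gives the first variation
\begin{equation}\label{var}
\delta\E(u)=-\sum_{x\in Y}F_x\cdot u(x)=\sum_bT_be_b-\sum_{x\in X}\zeta_x\cdot u(x).
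\end{equation}
Neither $\delta\E(u)$ nor the strains change when a rigid displacement is subtracted from $u$. By \eqref{korn} one may therefore assume that $\sum_X|u|\le CS(u)$.

For $v\in V$ consider the block of sites $v+\sum k_id_i$ with $|k_i|\le K/10$. Its bonds belong to $\mathcal N_v$. The difference between $u(v)$ and the mean of $u$ over the block vanishes on rigid displacements. By Lemma \ref{lattice}(i) it is at most $C_K\sum_{\mathcal N_v}|e_b|$. The blocks are disjoint and each has at least $cK^3$ sites, so
\[
\sum_{v\in V}|u(v)|\le\frac C{K^3}\sum_{x\in X}|u(x)|+\frac{C_K}L\,S(u)\le\frac CK\,S(u).
\]
The last sum in \eqref{var} is thus at most $CLS(u)/K$ in absolute value. With \eqref{coer},
\[
\delta\E(u)\ge\Big(c-\frac CK\Big)L\,S(u).
\]
For large $K$ the coefficient is positive. By \eqref{korn}, $S(u)=0$ only for rigid $u$. Hence $\delta\E(u)>0$ for every non-rigid $u$ that compresses no contact.

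Suppose that $Y$ were not stable. Then there would be admissible configurations $q^k\to Y$, not rigid images of $Y$, with $\E(q^k)\le\E(Y)$. After a rigid motion, $q^k-Y$ is orthogonal to the rigid displacements. A limit point $u$ of $(q^k-Y)/|q^k-Y|$ is non-rigid, compresses no contact and has $\delta\E(u)\le0$. This is a contradiction.
\end{proof}

\paragraph{Proof of Theorem \ref{T2}(b):}
Fix $K\ge K_0$. Since $\rho_*|B|=1$, one has $|X|=L^3+O(L^2)$. The number of possible vacancy sites is $(\alpha+o(1))L^3$, where $0<\alpha=\rho_*|B_0|/K^3\le K^{-3}$.

To obtain the limit figure, take $L^3=N+N^{5/6}$ and $H=hN^{5/3}$, and remove $|X|-N=o(N)$ of these sites. The resulting pile has exactly $N$ spheres and is stable by Proposition \ref{P}. Its centroid is $o(L)$, its axis tends to the $x_3$-axis, and $H/I\to\Omega$. After a small rigid motion, these piles have limit figure $(B,\Omega)$.

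To obtain the count, take $L^3=(1+\alpha/3)N$ and let $H_N/N^{5/3}\to h$. If $K$ is large enough, then $|H_N/L^5-h|\le1/K$ for large $N$. Now $k=|X|-N=(\alpha/3+o(1))N$ sites must be chosen for removal out of at least $2k$. This can be done in at least $2^k$ ways, and all resulting piles are stable. An isometry is determined by the images of four affinely independent points. So each pile is congruent to at most $|X|^4$ others, and the number of congruence classes is at least $e^{cN}$. \qed

\paragraph{Proof of Corollary \ref{C1}:}
Rescale so that the bulk density is $\rho_*$ and the mass is 1. By the definition of a fluid figure, for a suitable constant the function
\[
p=\phi+\tfrac12\Omega^2(x_1^2+x_2^2)-\text{const}
\]
vanishes on $\partial B$. It is $C^1$, and $\Delta p=2\Omega^2-4\pi\rho_*<0$ in $B$. Hopf's lemma gives $p\ge c\dist(\cdot,\partial B)$. Since $\sum_Dd\otimes d$ is twice the identity, $t_d=p/2$ satisfies \eqref{safe}. \qed

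\subsection{Ellipsoids}

This section completes the proof of Theorem \ref{T1}. Inside the ellipsoid $B=\{\sum x_i^2/a_i^2<1\}$ one has \cite{Ch}
\[
g_i=-\beta_ix_i,\qquad \beta_1=2\pi\rho_BA_1-\Omega^2,\quad \beta_2=2\pi\rho_BA_2-\Omega^2,\quad \beta_3=2\pi\rho_BA_3 .
\]

\paragraph{Necessity:}
Eqn.\ \eqref{weak} with $w=(x_1,0,0)$ gives $\beta_1\int_Bx_1^2\ge0$. This is the condition in Theorem \ref{T1}(b).

\paragraph{Existence and stability:}
Let $\rho_B=\rho_*$, and suppose first that $a_2>a_3$ and $\beta_1>0$. The matrix $\Sigma=\frac12\operatorname{diag}(\beta_ia_i^2)$ is positive definite. With $\psi=1-\sum x_i^2/a_i^2$ one has $\dv(\psi\Sigma)=g$. By Lemma \ref{lattice}(iv), the lattice can be oriented so that
\[
\Sigma=\sum_{d\in D}s_d\,d\otimes d,\qquad s_d>0 .
\]
Then $t_d=s_d\psi$ satisfies \eqref{safe}, and Theorem \ref{T2}(b) applies.

The cases $a_2=a_3$ and $\beta_1=0$ are limits of the cases just treated, and follow by a diagonal argument. This proves (b). For the ball $A_1=2/3$, so (b) provides stable piles whose spin rates tend to $\Omega_*$. With Section \ref{sec:nec}, this proves (a).

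\paragraph{Number:}
Take oblate spheroids of volume $1/\rho_*$ with $a_1=a_2=a>a_3$. For these
\[
A_1\ge a^2a_3\int_0^\infty(a^2+s)^{-5/2}ds=\frac{2a_3}{3a}\ge ca^{-3}.
\]
Theorem \ref{T2}(b) therefore applies for $0\le\Omega<ca^{-3/2}$. The corresponding values $h=\frac25a^2\Omega$ cover every $h\ge0$ as $a\to\infty$. This proves (c). \qed

\subsection{Minimum Energy Configurations}

This section proves Theorem \ref{T3}. Write
\[
R=R_N,\qquad \mu=\frac NR,\qquad I_0=\tfrac25NR^2,\qquad \kappa=\frac{H^2}{2I_0\mu}=\Big(\frac H{H_N^*}\Big)^2 ,
\]
and let $U_N$ be the infimum of $\U$ for $N$ spheres. It suffices to consider an arbitrary sequence of minimizers with $N\to\infty$ and arbitrary $H=H_N$, passing to subsequences freely.

\paragraph{Existence:}
This is shown in \cite{S12}, and the argument is short. A minimizing sequence that is unbounded modulo translations splits, along a subsequence, into convergent clusters that recede from each other. Its limiting energy is at least the sum of their internal potential energies. Placing the same clusters at mutual distances of order $\lambda$ changes this sum by at most $-c/\lambda+C/\lambda^2$, which is negative for large $\lambda$. So minimizing sequences are bounded, and the minimum is attained.

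\paragraph{The cost of removing one sphere:}
The $N$ lattice sites nearest to the origin show that $-U_N\ge(\frac35+o(1))N^2/R$. Suppose that
\begin{equation}\label{near}
\U(q)\le U_N+o(N^{5/3}).
\end{equation}
By Lemma \ref{smooth} and \eqref{kepler}, the cubic spreading of $q$ is within $o(N^{5/3})$ of equality in Riesz's inequality. By \eqref{riesz} it is within $o(N)$ of a uniform ball in $L^1$. So after a translation the points $q_i/R$ become uniformly distributed in the unit ball, as in \cite{KP}.

The packing bounds then give, for the potential at $x$,
\begin{equation}\label{pot}
\sum_{q_j\ne x}\frac1{|x-q_j|}=\mu\Big(\frac R{|x|}+o(1)\Big).
\end{equation}
This holds uniformly for $|x|\ge(1-o(1))R$, provided that $x$ is a center or is at distance at least 1 from all centers.

Apply this to configurations within 1 of the infimum of $\U$. Removing the outermost sphere shows that $U_{N-1}\le U_N+(1+o(1))\mu$. Conversely, for fixed $\eta>0$ only $o(N)$ centers lie outside the radius $(1+\eta)R$. So there is room for another sphere in the shell $(1+2\eta)R<|x|<(1+3\eta)R$, and \eqref{pot} gives the reverse inequality. Thus
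\begin{equation}\label{chem}
U_{N-1}-U_N=(1+o(1))\mu .
\end{equation}

\paragraph{The transition:}
Sending one sphere to infinity shows that $\min\E\le U_{N-1}$. A configuration within 1 of $U_N$ has $I\ge(1-o(1))I_0$. These two competitors give
\[
\min\E\le U_N+\mu\big(\min(\kappa,1)+o(1)\big).
\]
In particular a minimizer $q$ satisfies \eqref{near}. Translate it as above.

Let $q_1,q_2$ be its two outermost centers, at distances $\lambda_1R\ge\lambda_2R\ge(1-o(1))R$ from the origin. Removing both and using \eqref{pot} and \eqref{chem} gives
\[
\U(q)\ge U_N+\mu\Big(2-\frac1{\lambda_1}-\frac1{\lambda_2}+o(1)\Big).
\]
Consequently
\begin{equation}\label{key}
\Big(1-\frac1{\lambda_1}\Big)+\Big(1-\frac1{\lambda_2}\Big)+\kappa\frac{I_0}I\le\min(\kappa,1)+o(1).
\end{equation}
This implies $\lambda_2\le2+o(1)$. So all points $q_i/R$ but one are bounded, their second moments converge, and
\[
(1-o(1))I_0\le I\le(1+o(1))I_0+\lambda_1^2R^2 .
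\]
Along a subsequence one of two cases occurs.

\emph{Case (i): $\lambda_1^2=o(N)$.} Then $I=(1+o(1))I_0$. Eqn.\ \eqref{key} forces $\kappa\le1+o(1)$ and $\lambda_1\to1$. Moreover
\[
\Omega^2=\frac{2\kappa\mu I_0}{I^2}\le\frac{5+o(1)}{R^3}=(5+o(1))\frac{\Omega_*^2}N .
\]

\emph{Case (ii): $\lambda_1^2\ge cN$.} Eqn.\ \eqref{key} forces $\kappa\ge1-o(1)$, $\lambda_2\to1$ and $\kappa I_0/I\to0$. Hence $I/I_0\to\infty$, $\lambda_1^2/N\to\infty$ and $\Omega^2=o(\Omega_*^2/N)$.

\paragraph{Connectedness:}
The argument uses the harmonicity of the potential, in the spirit of \cite{M}. Suppose that a nonempty proper subset $A$ of the spheres touches none of the others. Translate $A$ by a small vector $y$, keeping the axis $\nu$ fixed. Then $\U$ is a nonconstant harmonic function of $y$. This excludes a minimum if $H=0$.

For $H>0$, let $z$ be the vector from the centroid of the complement to that of $A$, and let $m=|A|(N-|A|)/N$. Then $I_\nu=\text{const}+m|\Pi_\nu(z+y)|^2$. At $y=0$,
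\[
\Delta_y\Big(\frac{H^2}{2I_\nu}+\U\Big)=\frac{2mH^2}{I^3}\big(2m|\Pi_\nu z|^2-I\big).
\]
A minimum therefore requires $2m|z|^2\ge I$.

In Case (i), project the centers on the direction of $z$. The sum of their squared deviations from the mean is $(\frac15+o(1))NR^2=(\frac12+o(1))I$. It equals $m|z|^2$ plus the corresponding sums within $A$ and within its complement. These two sums total at least $cNR^2$, because the projections of a uniform ball do not concentrate at two points. So $2m|z|^2<I$, a contradiction.

In Case (ii), suppose that the inner $N-1$ spheres are disconnected, and let $A$ be a component with $|A|\le N/2$. Then $|z|\le4R+2\lambda_1R/N$, while $I\ge\frac12|q_1-q_2|^2\ge c\lambda_1^2R^2$. Thus
\[
m|z|^2\le C\big(NR^2+\lambda_1^2R^2/N\big)=o(I),
\]
again a contradiction. Cases (i) and (ii) therefore give the two forms in Theorem \ref{T3}. \qed

\section{Summary}

The absence of tension, together with Lemma \ref{virial} and the Kepler bound, limits the spin of every pile. In the other direction, a close-packed lattice in a suitable orientation can carry any given compressive stress tensor, and Proposition \ref{P} turns this into strict energetic stability. For ellipsoids the necessary and the sufficient conditions coincide, which gives Theorem \ref{T1}. Theorem \ref{T3} shows that the global minima are round and almost without spin. For large $N$, the elongated and the rapidly spinning piles are therefore only local minima.

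The results have three limitations. For shapes other than ellipsoids a gap remains between the two parts of Theorem \ref{T2}, since the construction uses a single lattice orientation. Contacts that carry tangential forces or cohesion are not covered by the upper bounds. Finally, no estimate is given for the depth of the local minima, or for the number of spheres needed to realize a given figure.

\section*{Appendix}

\begin{lemma}\label{lattice}
The lattice $\Lambda$ has the following properties.
\begin{enumerate}
\item[(i)] On the vertices of a finite family of cells connected through faces, every displacement differs from a rigid one by at most $C\sum|e_b|$. The sum is over the bonds of these cells, and $C$ depends only on the family up to translation.
\item[(ii)] The sum of the strains of the twelve bonds at a site is half the sum of the strains of the 24 bonds joining its neighbors to each other.
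\item[(iii)] There is $c_0>0$ such that every unit vector $n$ has three linearly independent $d\in\pm D$ with $d\cdot n\ge2c_0$.
\item[(iv)] For every positive definite symmetric matrix $\Sigma$ the lattice can be rotated so that $\Sigma=\sum_{d\in D}s_d\,d\otimes d$ with all $s_d>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A cell consists of the regular octahedron with vertices $d_i$ and $d_i+d_j$ ($i\ne j$), and two further vertices, each attached by three independent bonds. The octahedron is infinitesimally rigid by Dehn's theorem \cite{De}. So a displacement without strain is rigid on each cell. Two rigid displacements that agree on a face are equal, so it is rigid on the whole family. The estimate follows because the space of displacements has finite dimension.

(ii) Let the site be $0$, and let $p_1,\dots,p_6$ be a planar regular hexagon of its neighbors. Then $p_{k-1}+p_{k+1}=p_k$ and $\sum p_k=0$. Hence
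\[
\sum_k\big(u(p_{k+1})-u(p_k)\big)\cdot(p_{k+1}-p_k)=\sum_ku(p_k)\cdot p_k=\sum_k\big(u(p_k)-u(0)\big)\cdot p_k .
\]
There are four such hexagons. Each neighbor lies on two of them, and each of the 24 bonds lies on one. Adding the four identities proves the claim.

(iii) The elements of $D$ are the edges of the tetrahedron with vertices $0,d_1,d_2,d_3$. The function $x\cdot n$ is not constant on these vertices. The edges joining vertices with different values form a connected graph on all four, and so they span $\mathbb R^3$. Compactness of the unit sphere gives a uniform $c_0$.

(iv) Let $\Sigma$ have eigenvalues $s_1\ge s_2\ge s_3>0$ and orthonormal eigenvectors $n_1,n_2,n_3$. Rotate the lattice so that $d_1=n_1$ and $d_2\perp n_3$. The sum of $d\otimes d$ over $D$ is twice the identity. Its sum over $D'=\{d_1,d_2,d_1-d_2\}$ is $\frac32\Pi_{n_3}$. Therefore
\[
\Sigma=\frac{s_3}2\sum_{d\in D}d\otimes d+\frac{2(s_2-s_3)}3\sum_{d\in D'}d\otimes d+(s_1-s_2)\,d_1\otimes d_1 .\qedhere
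\]
\end{proof}

\end{document}
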